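\documentclass[letterpaper,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\affSn}{\overline{\mathcal{S}_n}}
\newcommand{\awg}{\overline{\Gamma}}
\newcommand{\adeg}{\overline{\mathcal{D}}}
\newcommand{\RSYT}{\textnormal{RSYT}}
\newcommand{\ra}{\triangleright}
\newcommand{\pl}{{+}}
\newcommand{\mi}{{-}}
\newcommand{\blk}{{+}{-}}

\title{Two-row affine $W$-graphs by sliding blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

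\begin{abstract}
Kim and Pylyavskyy attached a finite graph to each two-row partition, showed that it is a $W$-graph for the affine symmetric group, and determined to what extent it is unique. We give short, self-contained proofs of these theorems. Tableaux are written as cyclic words in $\pl$ and $\mi$, and both proofs consist of deleting or sliding a factor $\blk$. For two equal rows we obtain a full classification, with two parameters.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A $W$-graph, in the sense of Kazhdan and Lusztig \cite{KL79}, records the matrices of a Hecke algebra representation in a weighted directed graph. Stembridge \cite{Ste08} singled out the admissible $W$-graphs and characterized them by four combinatorial rules. In finite type $A$, work of Chmutov \cite{Chm15} and Nguyen \cite{Ngu20} shows that every admissible cell is a Kazhdan--Lusztig cell. Explicit descriptions are nevertheless rare. The one for two-row shapes goes back to Lascoux and Sch\"utzenberger and can be phrased in terms of Temperley--Lieb diagrams; see \cite{Wes95}.

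In affine type $A$, Knuth moves on row-standard tableaux of shape $\lambda$ form the affine dual equivalence graph $\adeg_\lambda$ of \cite{CPY18,CLP}. When $\lambda$ has two rows, Kim and Pylyavskyy \cite{KP} added directed edges to $\adeg_\lambda$ by an explicit rule. Their main theorem says that the resulting graph $\awg_\lambda$ is a $W$-graph. Its proof uses Stembridge's characterization, and the verification of the Polygon Rule is a long analysis of pairs of moves \cite[Sections 5 and 6]{KP}. They also proved uniqueness statements, using the theorems of Chmutov and Nguyen with the bipartiteness hypothesis removed \cite[Sections 7--9]{KP}. We know of no other proofs of these results.

Our first aim is a direct proof of the main theorem (Theorem \ref{thm:main}). We look at the edges entering a vertex instead of those leaving it. At most one incoming edge destroys a given descent, so the transposed Hecke generators are governed by operators that send a tableau to a multiple of a tableau. These operators slide a neighboring factor $\blk$ and ignore any other. From these two properties the Hecke relations follow by an induction with three short cases. The argument uses nothing but the definition of a $W$-graph.

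Our second aim is to deduce uniqueness by the same device (Theorem \ref{thm:unique}). Sliding reduces the problem to tableaux of a special form, where the edges are forced by counting letters. This replaces the appeals to \cite{Chm15,Ngu20} and to the Robinson--Schensted--Knuth correspondence, and it handles equal and unequal rows together. We do not discuss the conditional comparison with periodic $W$-graphs in \cite[Section 10]{KP}.

Several of the ideas have earlier sources. The operators that we extract from $\awg_\lambda$ turn out to be those of the annular link modules of the affine Temperley--Lieb algebra, due to Martin and Saleur \cite{MS93} and to Graham and Lehrer \cite{GL98}; see also \cite[Section 2.3]{MS13}. This connection suggested our proof, although no result about those modules is used. Annular matchings also appear in the work of Anno and Nandakumar \cite{AN} on two-block Springer fibers. Lemma \ref{lem:TL} is the familiar passage from the Hecke algebra to its Temperley--Lieb quotient \cite{Jon87}. In the uniqueness proof, Lemma \ref{lem:forced} is a special case of the reasoning behind Stembridge's rules, and \eqref{eq:transport} is a form of Chmutov's arc transport \cite[Section 2.3]{Chm15}, which is also used in \cite{KP}.

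Sections \ref{sec:def} and \ref{sec:wgraph} fix notation and restate the Hecke relations. Section \ref{sec:main} recalls $\awg_\lambda$ and proves the main theorem. Section \ref{sec:unique} proves uniqueness, and Section \ref{sec:equal} derives the statements of \cite{KP} about two equal rows.

\section{Definitions and Notations}\label{sec:def}

\subsection{Affine symmetric groups}
Let $n\geq 3$ and $I=\bZ/n\bZ$. The affine symmetric group $\affSn$ is the Coxeter group whose simple reflections are indexed by $I$ and whose Coxeter graph is the $n$-cycle. We call $i,j\in I$ \emph{adjacent} if $j=i\pm1$, and \emph{distant} if the pairs $\{i,i+1\}$ and $\{j,j+1\}$ are disjoint. Two distinct indices are either adjacent or distant.

\subsection{Tableaux and words}
Fix a partition $\lambda=(a,b)$ of $n$ with $a\geq b\geq 1$. A row-standard tableau $t\in\RSYT(\lambda)$ is a decomposition of $I$ into a first row $t^1$ of size $a$ and a second row $t^2$ of size $b$. We identify it with the cyclic word in which $t_i=\pl$ for $i\in t^1$ and $t_i=\mi$ for $i\in t^2$. To \emph{read $t$ from $i$} is to write it as the ordinary word $t_it_{i+1}\cdots t_{i-1}$.

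The symbols $x,y$ denote letters, and $u,v,w$ denote ordinary words, possibly empty. The \emph{sum} of a word is computed by counting its letters as $\pm1$. A \emph{Dyck word} has sum zero and no prefix with negative sum. Equivalently, it has sum zero and no suffix with positive sum.

\subsection{Descents and Knuth moves}
A \emph{block} is a factor $\blk$. If $t_it_{i+1}=\blk$, we say that $t$ has a block at $i$, or that $i$ is a \emph{descent} of $t$. The set of descents is denoted by $\tau(t)$. It never contains two adjacent indices.

A \emph{Knuth move} interchanges two consecutive entries of a tableau so that the old and new descent sets are incomparable. A \emph{slide} is a replacement of three consecutive letters
\[
x\blk\ \longleftrightarrow\ \blk x .
\]
These two notions coincide. Indeed, a slide interchanges two consecutive letters and trades a descent for an adjacent one. Conversely, reversing a block at $i$ can create a descent only at $i-1$ or $i+1$, and if it does, the change is $\pl\blk\to\blk\pl$ or $\blk\mi\to\mi\blk$.

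\section{$W$-graphs}\label{sec:wgraph}

\subsection{Labeled graphs}
We follow the conventions of \cite{Ste08,KP}. Let $R=\bZ[q^{\pm1/2}]$. A \emph{labeled graph} $\Gamma=(V,m,\tau)$ consists of a finite set $V$, a weight $m(s\ra t)\in R$ for each $s,t\in V$, and a subset $\tau(t)\subseteq I$ for each $t\in V$. There is an edge $s\to t$ when $m(s\ra t)\neq0$. As in \cite{KP}, all graphs are \emph{reduced}: $m(s\ra t)=0$ whenever $\tau(s)\subseteq\tau(t)$.

We call $\Gamma$ \emph{nb-admissible} if its weights lie in $\bN=\{0,1,2,\dots\}$ and $m(s\ra t)=m(t\ra s)$ whenever $\tau(s)$ and $\tau(t)$ are incomparable. The graph $U(\Gamma)$ is obtained by keeping only the edges with $m(s\ra t)=m(t\ra s)=1$. The \emph{affine dual equivalence graph} $\adeg_\lambda$ has vertex set $\RSYT(\lambda)$, is labeled by descent sets, and has an edge of weight $1$ in each direction for each Knuth move.

\subsection{The Hecke relations}
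Let $M$ be the free $R$-module with basis $V$. We say that $\Gamma$ is an \emph{$\affSn$-graph} if the operators
\[
T_is=\begin{cases} qs & \text{if } i\notin\tau(s),\\[2pt]
-s+q^{1/2}\sum_{t:\,i\notin\tau(t)} m(s\ra t)\,t & \text{if } i\in\tau(s)\end{cases}
\]
satisfy $(T_i-q)(T_i+1)=0$ for all $i$, $T_iT_jT_i=T_jT_iT_j$ for adjacent $i,j$, and $T_iT_j=T_jT_i$ for distant $i,j$.

Put $\delta=-(q^{1/2}+q^{-1/2})$. The transpose of $T_i$ is $q+q^{1/2}F_i$, where
\begin{equation}\label{eq:F}
F_it=\begin{cases} \delta t & \text{if } i\in\tau(t),\\[2pt]
\sum_{s:\,i\in\tau(s)} m(s\ra t)\,s & \text{if } i\notin\tau(t).\end{cases}
\end{equation}
We call the $F_i$ the \emph{operators of $\Gamma$}. They determine $m$ because $\Gamma$ is reduced. Let $M_i$ be the span of the vertices $t$ with $i\in\tau(t)$. Then $F_i$ maps $M$ into $M_i$ and acts on $M_i$ as $\delta$.

\begin{lem}\label{lem:TL}
Suppose that no $\tau(t)$ contains two adjacent indices. Then $\Gamma$ is an $\affSn$-graph if and only if
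\begin{enumerate}[label=\textup{(R\arabic*)}]
\item $F_iF_j$ is the identity on $M_i$ whenever $i,j$ are adjacent, and
\item $F_iF_j=F_jF_i$ whenever $i,j$ are distant.
\end{enumerate}
\end{lem}

\begin{proof}
The Hecke relations are preserved by transposition, so we may substitute $q+q^{1/2}F_i$ for $T_i$. The quadratic relation becomes $F_i^2=\delta F_i$, which always holds. The commutation relation becomes (R2). The braid relation becomes
\[
F_iF_jF_i-F_i=F_jF_iF_j-F_j .
\]
The two sides take values in $M_i$ and $M_j$ respectively, and $M_i\cap M_j=0$. So the braid relations amount to $F_iF_jF_i=F_i$ for all adjacent $i,j$. This is (R1), since $\delta M_i\subseteq F_iM\subseteq M_i$.
\end{proof}

\section{The graph $\awg_\lambda$ for two-row partitions}\label{sec:main}

\subsection{Definition of $\awg_\lambda$}
The graph $\awg_\lambda$ of \cite[Section 4.1]{KP} has vertex set $\RSYT(\lambda)$ and is labeled by descent sets. The weight $m(s\ra t)$ is $1$ if one of the following moves takes $s$ to $t$, and is $0$ otherwise.
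\begin{enumerate}[label=\arabic*., leftmargin=*]
\item A move of the \emph{first kind} interchanges $i\in s^1$ and $i+1\in s^2$.
\item A move of the \emph{second kind} interchanges $i\in s^2$ and $j=i+d\in s^1$, where $1\leq d\leq n-2$ and:
\begin{enumerate}[label=(\alph*)]
\item $d$ is odd;
\item $i+1\in s^1$ and $j-1\in s^2$;
\item $i-1\in s^1$ or $j+1\in s^2$;
\item for $1\leq k\leq (d-3)/2$, at least $k$ of the $2k$ entries $j-1-2k,\dots,j-2$ lie in $s^2$;
\item if $d>1$, exactly half of the $d-3$ entries $i+2,\dots,j-2$ lie in $s^2$.
\end{enumerate}
\end{enumerate}

To prepare for the uniqueness theorem, we let a few of the weights vary. A move of the first kind at $i$ is \emph{wrapping} if $s_{i+2}\cdots s_{i-1}$ is a Dyck word. Let $p=(p_i)_{i\in I}$ be a family in $\bN$ that is \emph{$2$-periodic}, meaning $p_{i+2}=p_i$. Define $\awg_\lambda^{\,p}$ by giving each wrapping move at $i$ the weight $p_i$. Then $\awg_\lambda$ is the case in which every $p_i$ is $1$. If $a>b$, there are no wrapping moves and $p$ plays no role.

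\subsection{Properties of $\awg_\lambda$}
We first put the moves of the second kind in a simpler form.

\begin{lem}\label{lem:dyck}
Conditions \textup{(a)}, \textup{(b)}, \textup{(d)} and \textup{(e)} hold if and only if $A=s_{i+1}\cdots s_{j-1}$ is a Dyck word.
\end{lem}

\begin{proof}
For $d=1$ both statements are true. For $d>1$, conditions (a), (b) and (e) say that $A$ has even length, begins with $\pl$, ends with $\mi$, and has sum zero. Every nonempty Dyck word has these properties. Given them, (d) says that every suffix of $A$ of odd length has negative sum. Such a suffix has odd sum, and one more letter changes the sum by $1$. So this is equivalent to the absence of a suffix with positive sum.
\end{proof}

Thus a move of the second kind replaces a factor $\mi A\pl$ of length less than $n$ by $\pl A\mi$, where $A$ is a Dyck word. It destroys a descent at the left end of this factor if the preceding letter is $\pl$, and one at the right end if the following letter is $\mi$. It destroys no other descent, and (c) says that it destroys at least one. A move of the first kind destroys only the descent that it reverses. In particular $\awg_\lambda^{\,p}$ is reduced. We write $E_i$ for its operators \eqref{eq:F}.

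\begin{prop}\label{prop:formula}
Reading all words from $i$, we have $E_i(xy\,w)=\blk\,c_{xy}(w)$, where
\begin{align*}
c_{\pl\mi}(w)&=\delta w, &
c_{\mi\pl}(w)&=\begin{cases}p_i\,w&\text{if $w$ is a Dyck word,}\\ w&\text{otherwise,}\end{cases}\\
c_{\pl\pl}(A\mi v)&=A\pl v, &
c_{\mi\mi}(v\pl A)&=v\mi A .
\end{align*}
In the second line $A$ is a Dyck word, and the value is $0$ on words that are not of the indicated form.
\end{prop}

\begin{proof}
The case $xy=\blk$ is the first line of \eqref{eq:F}. By the preceding paragraph, the moves that destroy a descent at $i$ are exactly
\[
\blk\,w\to\mi\pl\,w,\qquad
\blk\,A\pl v\to\pl\pl\,A\mi v,\qquad
\blk\,v\mi A\to\mi\mi\,v\pl A .
\]
The target determines the move: $A\mi$ is the shortest prefix of $A\mi v$ with negative sum, and $\pl A$ is the shortest suffix of $v\pl A$ with positive sum. Now apply \eqref{eq:F}.
\end{proof}

\begin{example}
Let $\lambda=(3,2)$ and $t=\pl\pl\mi\mi\pl$, with all words read from $1$. Then $E_2t=\delta t$ and
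\[
E_1t=E_3t=\pl\mi\pl\mi\pl,\qquad E_4t=\pl\pl\mi\pl\mi,\qquad E_5t=\mi\pl\mi\pl\pl .
\]
So the edges entering the tableau with first row $125$ come from those with first rows $135$, $124$ and $245$.
\end{example}

We use the formula of Proposition \ref{prop:formula} to define $E_i$ on cyclic words of any length at least $3$ and with any number of each letter. The next lemma contains the two properties on which the proof rests.

\begin{lem}\label{lem:key}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $t$ has a block at $i\pm1$, then $E_it$ is obtained by sliding this block to $i$.
\item The operator $E_i$ commutes with the insertion of a block anywhere except between the letters at $i$ and $i+1$. Precisely, if $c_{xy}(uv)=\gamma\,u'v'$ with $\gamma\in R$ and $u'$ as long as $u$, then $c_{xy}(u\blk v)=\gamma\,u'\blk v'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Neither $\mi v$ nor $v\pl$ is a Dyck word. Hence $c_{x\pl}(\mi v)=xv$ and $c_{\mi y}(v\pl)=vy$, which is the claim.

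(2) Inserting a block after a prefix with sum $h$ adds the values $h+1,h$ to the sequence of prefix sums and changes nothing else. So it affects neither the total sum nor the letter, if there is one, at which the prefix sums first become negative. Symmetrically, it does not affect the letter at which the suffix sums first become positive. These data determine the scalar in $c_{xy}$ and the letter that $c_{xy}$ changes.
\end{proof}

\begin{cor}\label{cor:adm}
The graph $\awg_\lambda^{\,p}$ is nb-admissible, and $U(\awg_\lambda^{\,p})=\adeg_\lambda$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:key}(1), each slide has weight $1$ in both directions. Conversely, let $s\to t$ be an edge with $i\in\tau(s)\setminus\tau(t)$ and $j\in\tau(t)\setminus\tau(s)$. Then $s$ occurs in $E_it$. By Lemma \ref{lem:key}(2), $E_i$ preserves blocks distant from $i$, so $j=i\pm1$ and the edge is a slide. Finally, in a reduced graph, vertices joined in both directions have incomparable labels.
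\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
For every two-row partition $\lambda$, the graph $\awg_\lambda$ is an $\affSn$-graph. So is $\awg_\lambda^{\,p}$ for every $2$-periodic $p$.
\end{thm}

\begin{proof}
We check the conditions of Lemma \ref{lem:TL}. Below, (1) and (2) refer to Lemma \ref{lem:key}. If $t$ has a block at $i$ and $j=i\pm1$, then by (1) the operator $E_j$ slides the block to $j$ and $E_i$ slides it back. This proves (R1).

For (R2) we show that $E_iE_jt=E_jE_it$ for all cyclic words $t$ and all distant $i,j$, by induction on the length of $t$. If $t$ has no block, then all its letters are equal and $E_it=E_jt=0$. Otherwise choose a block of $t$, and compare its positions with the disjoint pairs $\{i,i+1\}$ and $\{j,j+1\}$.

\emph{The block meets neither pair.} Delete it together with its two positions. The weights at the remaining positions are still $2$-periodic, so the two operators commute on the shorter word. Now reinsert the block and use (2).

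\emph{The block meets only one pair, say $\{i,i+1\}$.} If the block is at $i$, then $E_j$ preserves it by (2), and both sides equal $\delta E_jt$. If it is at $i\pm1$, then by (1) the words $t$ and $E_it$ come from a single shorter word by inserting a block on one or the other side of the same letter. Neither insertion splits the pair $\{j,j+1\}$. So by (2), $E_jE_it$ is $E_jt$ with the block slid to $i$. By (1), this is $E_iE_jt$.

\emph{The block meets both pairs.} After exchanging $i$ and $j$ if necessary, we have $j=i+2$ and $t=x\blk y\,w$, read from $i$. By (1),
\[
E_it=\blk\,xy\,w,\qquad E_jt=xy\,\blk\,w .
\]
By (2) and the equality $p_i=p_j$, both $E_jE_it$ and $E_iE_jt$ are equal to $\blk\,\blk\,c_{xy}(w)$, read from $i$.
\end{proof}

\begin{rmk}
Treat $\pl$ and $\mi$ as opening and closing parentheses and match them around the circle. A tableau then becomes an annular link pattern with $b$ arcs, and $E_i$ joins $i$ to $i+1$ and their former partners to each other. A contractible loop has weight $\delta$, and a wrapping move corresponds to a noncontractible loop. For constant $p$ this is the untwisted link module mentioned in the introduction.
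\end{rmk}

\section{Uniqueness of $\awg_\lambda$}\label{sec:unique}

In this section $\Gamma$ is an nb-admissible $\affSn$-graph with $U(\Gamma)\simeq\adeg_\lambda$. We identify its vertices with $\RSYT(\lambda)$ through this isomorphism and write $F_i$ for its operators. They satisfy (R1) and (R2).

\subsection{Two lemmas}

\begin{lem}\label{lem:forced}
Suppose that $t$ has a block at $j$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $i,j$ are adjacent, then $F_it$ is obtained by sliding this block to $i$.
\item If $i,j$ are distant, then $F_it\in M_j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $i\in\tau(s)$, then $\tau(s)$ and $\tau(t)$ are incomparable, so $m(s\ra t)=m(t\ra s)$. Taking the coefficient of $t$ in $F_jF_it=t$ gives
\[
\sum_{s:\,i\in\tau(s)}m(s\ra t)^2=1 .
\]
The slide is an edge of $\adeg_\lambda$ and contributes $1$ to this sum. All other terms therefore vanish.

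(2) We have $\delta F_it=F_iF_jt=F_jF_it\in M_j$.
\end{proof}

\begin{lem}\label{lem:normal}
Every ordinary word can be brought by slides to the form $\mi^r(\blk)^k\pl^l$ with $r,k,l\geq0$.
\end{lem}

\begin{proof}
Slide a block to the left end, and repeat on the rest of the word for as long as it contains a block. The result is $(\blk)^k\mi^r\pl^l$. Now slide the $k$ blocks past $\mi^r$.
\end{proof}

\subsection{The uniqueness theorem}

\begin{thm}\label{thm:unique}
If $a>b$, then $\Gamma\simeq\awg_\lambda$. If $a=b$, then $\Gamma\simeq\awg_\lambda^{\,p}$ for some $2$-periodic $p$.
\end{thm}

\begin{proof}
When $a=b$, let $z_i=(\blk)^b$ and $z_i'=\mi\pl(\blk)^{b-1}$, both read from $i$, and put $p_i=m(z_i\ra z_i')$. We claim that $F_i$ is determined by $\lambda$ if $a>b$, and by $\lambda$ and $p_i$ if $a=b$.

Let $t=xy\,w$, read from $i$, and let $t'$ be obtained by sliding a block inside $w$ from $j$ to $j'=j\pm1$. Both $j$ and $j'$ are distant from $i$. By Lemma \ref{lem:forced}(1) and (R2),
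\begin{equation}\label{eq:transport}
F_it'=F_iF_{j'}t=F_{j'}F_it .
\end{equation}
By Lemma \ref{lem:forced}, $F_it$ lies in $M_j$, and the restriction of $F_{j'}$ to $M_j$ does not depend on $\Gamma$. So $F_it$ determines $F_it'$. Since slides are reversible, Lemma \ref{lem:normal} lets us assume that $w=\mi^r(\blk)^k\pl^l$.

If $t$ has a block at $i$ or $i\pm1$, then $F_it$ is given by \eqref{eq:F} or Lemma \ref{lem:forced}(1). Suppose that it has none. Then $xy\neq\blk$; moreover $y=\pl$ forces $r=0$, and $x=\mi$ forces $l=0$. This excludes $xy=\mi\mi$, since $a\geq b$. The remaining possibilities are
\[
t=\pl\pl(\blk)^k\pl^l\ \text{ with } k=b,
\qquad\text{and}\qquad
t=z_i'\ \text{ with } k=b-1 \text{ and } a=b .
\]
In both, $t$ has blocks at $i+2,i+4,\dots,i+2k$, all distant from $i$. By Lemma \ref{lem:forced}(2), every tableau occurring in $F_it$ begins with $(\blk)^{k+1}$ when read from $i$. In the first case no tableau has that many letters $\mi$, so $F_it=0$. In the second case the only such tableau is $z_i$, so $F_iz_i'=p_iz_i$. This proves the claim.

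Next let $a=b$, and consider $t=\mi\pl\mi\pl(\blk)^{b-2}$, read from $i$. Sliding its block at $i+1$ gives $F_it=z'_{i+2}$ and $F_{i+2}t=z'_i$. By (R2) we get $p_{i+2}z_{i+2}=p_iz_i$. As $z_{i+2}=z_i$, the family $p$ is $2$-periodic.

By Corollary \ref{cor:adm} and Theorem \ref{thm:main}, the graph $\awg_\lambda$ (if $a>b$) or $\awg_\lambda^{\,p}$ (if $a=b$) also satisfies the hypotheses on $\Gamma$. In the latter graph the wrapping move $z_i\to z_i'$ has weight $p_i$. By the claim, this graph has the same operators as $\Gamma$, and hence the same weights.
\end{proof}

\section{Equal length cases}\label{sec:equal}

Let $\lambda=(a,a)$. Theorems \ref{thm:main} and \ref{thm:unique} describe all nb-admissible $\affSn$-graphs over $\adeg_\lambda$ in terms of the pair $(p_0,p_1)\in\bN^2$. The cases $p_0=p_1$ and $\{p_0,p_1\}=\{0,1\}$ are mentioned in remarks in \cite[Section 9]{KP}. The theorems of that section concern $\awg_\lambda$ and the graph $\awg_\lambda'$ obtained from it by removing the edges between different components of $\adeg_\lambda$. To recover them, we only need to identify these edges.

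\begin{lem}\label{lem:components}
The graph $\adeg_\lambda$ has two connected components. An edge of $\awg_\lambda$ joins different components if and only if it is a wrapping move.
\end{lem}

\begin{proof}
For a tableau $s$, choose $h\colon I\to\bZ$ with $h_k-h_{k-1}=s_k$ and $h_k\equiv k\pmod 2$. This function is unique up to an even constant, so the parity of $\min h$ depends only on $s$.

A move of the first kind at $i$ lowers $h_i$ from $h_{i+1}+1$ to $h_{i+1}-1$. It lowers the minimum by $1$ if $h_{i+1}=\min h$, that is, if the move is wrapping. Otherwise it preserves the minimum. A move of the second kind raises $h_i,\dots,h_{j-1}$ by $2$. The least of these values is $h_i=h_{j-1}$ by Lemma \ref{lem:dyck}, and by (c) this value is also taken at $i-2$ or $j+1$, where $h$ does not change. So the minimum is preserved. Hence the parity changes exactly along wrapping moves.

Each slide is a move of the second kind in one of its two directions, so the parity is constant on components. The two alternating tableaux have different parities. Finally, any tableau is a Dyck word when read from the position following a minimum of $h$. Slides inside this word keep it a Dyck word, so Lemma \ref{lem:normal} connects it to an alternating tableau.
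\end{proof}

\begin{cor}
The graph $\awg_\lambda'$ is an $\affSn$-graph. If $\Gamma$ is an nb-admissible $\affSn$-graph with $U(\Gamma)\simeq\adeg_\lambda$, then:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\awg_\lambda'$ embeds in $\Gamma$, and $\Gamma\simeq\awg_\lambda'$ if $\Gamma$ is disconnected;
\item every embedding of $\awg_\lambda$ in $\Gamma$ is an isomorphism.
\end{enumerate}
Here an embedding is an injection on vertices that preserves labels and nonzero weights.
\end{cor}

\begin{proof}
By Lemma \ref{lem:components}, $\awg_\lambda'$ is $\awg_\lambda^{\,p}$ with $p=0$, so Theorem \ref{thm:main} applies to it. By Theorem \ref{thm:unique}, we may assume that $\Gamma=\awg_\lambda^{\,p}$ for some $p$. This graph contains $\awg_\lambda'$, and it is connected unless $p=0$. This gives (1). It has the same number of vertices as $\awg_\lambda$ and no more edges, which gives (2).
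\end{proof}

\begin{thebibliography}{CPY18}

\bibitem[AN]{AN}
R.~Anno and V.~Nandakumar, \emph{Exotic t-structures for two-block Springer fibers}, arXiv:1602.00768.

\bibitem[Chm15]{Chm15}
M.~Chmutov, \emph{Type $A$ molecules are Kazhdan--Lusztig}, J. Algebraic Combin. \textbf{42} (2015); arXiv:1307.8354.

\bibitem[CLP]{CLP}
M.~Chmutov, J.~B.~Lewis, and P.~Pylyavskyy, \emph{Monodromy in Kazhdan--Lusztig cells in affine type $A$}, arXiv:1706.00471.

\bibitem[CPY18]{CPY18}
M.~Chmutov, P.~Pylyavskyy, and E.~Yudovina, \emph{Matrix-ball construction of affine Robinson--Schensted correspondence}, Selecta Math. (N.S.) \textbf{24} (2018), 667--750.

\bibitem[GL98]{GL98}
J.~J.~Graham and G.~I.~Lehrer, \emph{The representation theory of affine Temperley--Lieb algebras}, Enseign. Math. \textbf{44} (1998), 173--218.

\bibitem[Jon87]{Jon87}
V.~F.~R.~Jones, \emph{Hecke algebra representations of braid groups and link polynomials}, Ann. of Math. \textbf{126} (1987), 335--388.

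\bibitem[KL79]{KL79}
D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.

\bibitem[KP20]{KP}
D.~Kim and P.~Pylyavskyy, \emph{Two-row $W$-graphs in affine type $A$}, Adv. Math. \textbf{370} (2020). Section numbers refer to arXiv:1908.04707.

\bibitem[MS93]{MS93}
P.~Martin and H.~Saleur, \emph{On an algebraic approach to higher dimensional statistical mechanics}, Comm. Math. Phys. \textbf{158} (1993), 155--190.

\bibitem[MS13]{MS13}
A.~Morin-Duchesne and Y.~Saint-Aubin, \emph{A homomorphism between link and XXZ modules over the periodic Temperley--Lieb algebra}, J. Phys. A \textbf{46} (2013); arXiv:1203.4996.

\bibitem[Ngu20]{Ngu20}
V.~M.~Nguyen, \emph{Type $A$ admissible cells are Kazhdan--Lusztig}, Algebr. Comb. \textbf{3} (2020); arXiv:1807.07457.

\bibitem[Ste08]{Ste08}
J.~R.~Stembridge, \emph{Admissible $W$-graphs}, Represent. Theory \textbf{12} (2008), 346--368.

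\bibitem[Wes95]{Wes95}
B.~W.~Westbury, \emph{The representation theory of the Temperley--Lieb algebras}, Math. Z. \textbf{219} (1995), 539--565.

\end{thebibliography}

\end{document}
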